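\documentclass[12pt,leqno]{article}
\usepackage{times,a4wide,amssymb,amsmath,theorem}

\theorembodyfont{\sl}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\theorembodyfont{\rmfamily}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\pt}{\par\bigskip\refstepcounter{subsection}%
\noindent\textbf{\thesubsection}\quad\ignorespaces}
\newenvironment{proof}{\par\noindent\textbf{Proof.}\ }%
{\hfill$\square$\par\medskip}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
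\newcommand{\fp}{\mathfrak{p}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Uniqueness of congruence relations, and quotients of
Shimura curves modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $p$ be a prime, $q$ a power of~$p$, $k$ an algebraic closure
of~$\FF_p$, and $W$ the ring of Witt vectors of~$k$. Unless stated
otherwise, curves are smooth, projective and connected over~$k$, of
genus at least two. A model of a curve $X$ over $\FF_{q^2}$ amounts to
a purely inseparable $k$-endomorphism $\Phi$ of degree~$q^2$; we call
$\Phi$ a \emph{$q^2$-Frobenius}. It factors as $\Phi=\phi'\phi$, with
$\phi\colon X\to X'$ and $\phi'\colon X'\to X$ of degree~$q$. On
$X\times X'$ we then have the divisor:
$$
T=\Pi+\Pi',\qquad \Pi=\{(x,\phi x)\},\qquad \Pi'=\{(\phi'x',x')\}.
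$$
Let $A$ be a complete noetherian local $W$-algebra with residue
field~$k$. A \emph{lifting} of $(X,\Phi)$ to $A$ is a triple
$(\cX,\cX',\cT)$, with $\cX$ and $\cX'$ smooth proper lifts of $X$
and~$X'$, and $\cT$ a relative effective Cartier divisor on
$\cX\times\cX'$ that lifts~$T$. There is a universal lifting, over a
ring that we denote by~$R_X$: complete at $T$ the relative Hilbert
scheme over the product of the deformation spaces of $X$ and~$X'$. We
say that $\Phi$ is \emph{liftable} if $R_X$ has positive dimension,
that is, if there is a non-constant lifting to a complete discrete
valuation ring.

The basic example is Kronecker's congruence for the modular equation
of degree~$p$. More generally, a Shimura curve over a totally real
field, with its Hecke correspondence at a good prime $\fp$ of
norm~$q$, is a lifting of its own reduction. Ihara studied such
\emph{congruence relations} abstractly in \cite{Ih74}, \cite{Ih79}
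and~\cite{Ih82}, and posed the problem of going backwards, from the
curve in characteristic~$p$ to its liftings (see \cite{Ih99}
and~\cite{Ih19}). That problem has an existence part and a uniqueness
part. In this article we settle the uniqueness part for curves of
genus greater than~$q^{22q^2}$. Theorem~\ref{thm:unique} says that such
a curve has at most one liftable Frobenius of degree at most~$q^2$, and
that the ring $R_X$ is then a discrete valuation ring. So the bare
curve over $k$ determines the lifted curve, the correspondence on it,
and the ring over which they are defined. Some lower bound on the
genus is necessary (Remark~\ref{rem:bound}).

We then consider morphisms. Let $X$ have a liftable $q^2$-Frobenius,
and let $f\colon X\to Y$ be a separable $k$-morphism, of any degree, to
a curve of genus greater than~$q^{22q^2}$. If $Y$ also has a liftable
$q^2$-Frobenius, then $f$ induces an isomorphism from $R_Y$ to~$R_X$,
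and lifts (Theorem~\ref{thm:mor}). If $R_X=W$, no hypothesis on $Y$ is
needed: both $Y$ and $f$ lift to~$W$ (Theorem~\ref{thm:quot}). Wild
ramification is allowed, and $f$ is not assumed to be defined
over~$\FF_{q^2}$.

Section~\ref{sec:shimura} draws the consequences for Shimura curves,
over all totally real fields. If $\fp$ is unramified over~$\QQ$, every
separable quotient of large genus of a Shimura curve modulo $\fp$ is
obtained by enlarging the Fuchsian group
(Theorem~\ref{thm:shquot}). The bound on the genus depends only on~$q$,
and not on the field, the quaternion algebra or the level. For
arbitrary primes, a separable morphism between reductions of Shimura
curves, with target of large genus, comes from a covering in
characteristic zero (Theorem~\ref{thm:shmor}). In particular the
reduction determines the totally real field, the prime~$\fp$, and the
discriminant of the quaternion algebra. For modular curves and Shimura
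curves over~$\QQ$, and $p\geq5$, genus greater than $p^{83}$ is enough
(Proposition~\ref{prop:poly}).

Let us compare this with earlier work. Ihara attached to a congruence
relation a differential of degree $q-1$, and developed the deformation
theory of $(X,X',T)$, with the model over $\FF_{q^2}$ and the base ring
given in advance (\cite{Ih74}, \cite{Ih82}). The sections of the line
bundle $L$ in Section~\ref{sec:sections} are essentially the inverses
of his differentials, and the principle that they control
infinitesimal liftings is due to him. Mochizuki~\cite{Mo} and
Xia~\cite{Xia} construct canonical lifts of curves with extra data: an
ordinary nilpotent indigenous bundle, or a versally deformed
$p$-divisible group. Krishnamoorthy~\cite{Kr} discusses the problem of
recognising Shimura curves in characteristic~$p$. As for morphisms,
the published results that we know concern automorphisms of particular
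families: $X(\ell)$ with $\ell$ prime in~\cite{BCG}, and the
hyperelliptic $X_0(N)$ in~\cite{KY}. The question of which curves are
dominated by modular curves is studied, in characteristic zero,
in~\cite{BGGP}.

The tools are classical. Section~\ref{sec:points} uses the positive
kernel of Drinfeld and Vl\u{a}du\c{t}~\cite{DV}, in a euclidean form
similar to that of~\cite{HP}. We apply it to other correspondences than
the diagonal, which forces $f$ to be defined over~$\FF_{q^2}$.
Section~\ref{sec:sections} combines Tango's way of detecting the kernel
of Frobenius by differentiation~\cite{Ta}, the cocycle of Deligne and
Illusie~\cite{DI}, and Ogg's bound for the degree of a function in
terms of rational points~\cite{Ogg}. To pass to quotients we apply the
resulting estimate to the components of $X\times_YX$.

We do not solve the existence part of Ihara's problem, except for
quotients of curves that are known to lift. When $R_X\neq W$, we
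describe quotients only up to a cover with solvable monodromy. We have
not tried to optimise the constants.

\section{Frobenius structures on curves with many points}
\label{sec:points}
\pt\label{pt:conv}
For a curve $X$ we put $\gamma_X:=g(X)-1$. If $X$ has a
$q^2$-Frobenius, $S_X$ denotes its set of fixed points and
$N_X:=\#S_X$. We say that $X$ has \emph{many points} if
$N_X\geq(q-1)\gamma_X$. We put:
$$
m:=20q^2,\qquad \mu:=\frac{m+1}{m-2}\leq\frac{27}{26},
$$
and we call $X$ \emph{large} if $\gamma_X\geq mq^m$. This holds if
$g(X)>q^{22q^2}$. Except in Proposition~\ref{prop:dim}, the only
property of $m$ that we use is that $m\geq80$. Separable morphisms are
understood to be non-constant. If $f\colon X\to Y$ is separable of
degree~$d$, then $\gamma_X\geq d\gamma_Y$ by Hurwitz's formula.

\pt
For jacobians $J_1$ and $J_2$, the space
$\RR\otimes\mathrm{Hom}(J_1,J_2)$ has the positive definite inner
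product $\langle a,b\rangle=\tr(a^\dagger b)$. Here $a^\dagger$ is the
dual of~$a$, and $\tr$ is the trace on the $\ell$-adic Tate module
(see \cite[\S21]{Mu}). For a non-constant morphism $f$ of curves,
$(f_*)^\dagger=f^*$ and $f_*f^*=\deg f$.

Let $\Phi$ be a $q^2$-Frobenius of~$X$. Then $u:=\Phi_*/q$ satisfies
$uu^\dagger=1$. We put $v:=m^{-1/2}(1+u+\cdots+u^{m-1})$. For an
endomorphism $w$ of the jacobian of~$X$, with real coefficients, we
put:
$$
\lambda(w):=\langle v,wv\rangle=\sum_{|n|<m}(1-|n|/m)\tr(wu^n).
$$
Let $D$ be a divisor on $X\times X$, of degree $e$ over both factors,
viewed as an endomorphism of the jacobian. For $n\geq0$, let $I_n(D)$
and $I_{-n}(D)$ be its intersection numbers with $\{(\Phi^nx,x)\}$ and
$\{(x,\Phi^nx)\}$. The Lefschetz formula says that
$\tr(Du^n)=e(q^n+q^{-n})-q^{-|n|}I_n(D)$. As
$\sum_{|n|<m}(q^n+q^{-n})\leq2q^m$, we get, for $e\geq0$:
\begin{equation}\label{eq:lambda}
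\lambda(D)\leq 2eq^m-\sum_{|n|<m}(1-|n|/m)\,q^{-|n|}I_n(D).
\end{equation}

\begin{prop}\label{prop:DV}
Let $X$ have a $q^2$-Frobenius with many points, and let
$f\colon X\to Y$ be a separable $k$-morphism of degree $d$ to a large
curve. Then:
$$
N_X\leq\mu(q-1)d\gamma_Y,\qquad \gamma_X\leq\mu d\gamma_Y,\qquad
\|f_*v\|^2\leq 6d\gamma_Y/m.
$$
\end{prop}
\begin{proof}
Take $D=X\times_YX$. It acts as $f^*f_*$, so
$\lambda(D)=\|f_*v\|^2$. We have $e=d$ and $I_0(D)=-2d\gamma_Y$. The
components of $D$ are separable over both factors, and $D$ contains
$(x,x)$ for all $x$ in~$S_X$. Hence $I_n(D)\geq N_X$ for $n\neq0$.
Moreover:
$$
\sum_{0<n<m}(1-n/m)q^{-n}\geq\sum_{n>0}(1-n/m)q^{-n}
\geq\frac{1-2/m}{q-1}.
$$
Since $q^m\leq\gamma_Y/m$, inequality~(\ref{eq:lambda}) gives:
$$
0\leq\|f_*v\|^2\leq2(1+1/m)d\gamma_Y-2(1-2/m)N_X/(q-1).
$$
The three claims follow, because
$N_X/(q-1)\geq\gamma_X\geq d\gamma_Y$.
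\end{proof}
Taking for $f$ the identity, we see that $\|v\|^2\leq6\gamma_X/m$ if
$X$ is large and has many points. So $v$ is much shorter than the
identity endomorphism. This is what the next two proofs use.

\begin{prop}\label{prop:frob}
Let $X$ be large, with a $q^2$-Frobenius $\Phi$ that has many points.
Let $q_1\leq q$ be a power of~$p$, and $\Psi$ a $q_1^2$-Frobenius of
$X$ with at least $(q_1-1)\gamma_X$ fixed points. Then $\Psi=\Phi$.
\end{prop}
\begin{proof}
Suppose that $\Psi\neq\Phi$. The element $w:=\Psi_*/q_1$ is unitary,
hence $\lambda(w)\geq-\|v\|^2\geq-6\gamma_X/m$. The hypothesis on
$\Psi$ gives $\tr(w)\leq2q-\gamma_X/2$.

For $n>0$ put $\chi:=\Psi\Phi^n$. For $n<0$ define $\chi$ by
$\Phi^{-n}=\chi\Psi$. In both cases $\chi$ is an endomorphism of $X$
other than the identity, of degree at most~$q^{2|n|+2}$, and $wu^n$ or
its dual equals $(\deg\chi)^{-1/2}\chi_*$. As
$\tr(\chi_*)\leq1+\deg\chi$, we have $\tr(wu^n)\leq2q^{|n|+1}$. Summing
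over $n$ gives $\lambda(w)\leq9q^m-\gamma_X/2$. So
$\gamma_X/2\leq15\gamma_X/m$, which is false.
\end{proof}

\begin{prop}\label{prop:descent}
In the situation of Proposition~\ref{prop:DV}, there is a unique
$q^2$-Frobenius $\Phi_Y$ of $Y$ with $f\Phi=\Phi_Yf$. It has many
points.
\end{prop}
\begin{proof}
Write $f\Phi=\iota h$, with $h\colon X\to Y_1$ separable of
degree~$d$, and $\iota\colon Y_1\to Y$ purely inseparable of
degree~$q^2$. Then $g(Y_1)=g(Y)$. Let $c$ be the degree of
$(f,h)\colon X\to Y\times Y_1$ onto its image; it divides~$d$. We will
show that $c=d$.

Let $C$ be the divisor $(f,h)_*X$, and put $D:=(f\times h)^*C$. Then
$D$ has degree $d^2$ over both factors, and acts as $h^*h_*f^*f_*$.
Proposition~\ref{prop:DV}, applied to $f$ and to~$h$, gives:
$$
\lambda(D)=\langle h^*h_*v,f^*f_*v\rangle
\geq-d\,\|h_*v\|\,\|f_*v\|\geq-6d^2\gamma_Y/m.
$$
As $f$ and $h$ are separable, the components of $D$ are separable over
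both factors, and $D=c\Delta+D_0$, with $\Delta$ the diagonal and $D_0$
an effective divisor not containing~$\Delta$. Hence $I_n(D_0)\geq0$ for
all~$n$.

The morphism $f\times h$ maps $\{(\Phi x,x)\}$ with degree $d$ onto the
curve $\{(\iota y,y)\}$. The inverse image of that curve under $(f,h)$
is the set of $x$ with $f(x)=f(\Phi x)$, which is finite and
contains~$S_X$. So $I_1(D)\geq dN_X$, and $I_1(D_0)\geq(d-c)N_X$. We
apply~(\ref{eq:lambda}) to~$D_0$, and use that
$\lambda(\Delta)\leq6\gamma_X/m$. This gives:
$$
(1-1/m)(d-c)\frac{N_X}{q}\leq
\frac{6d^2\gamma_Y}{m}+2d^2q^m+\frac{6c\gamma_X}{m}
\leq\frac{14d\gamma_X}{m}.
$$
If $c<d$, the left hand side is at least $(1-1/m)d\gamma_X/4$, and so
$m\leq57$. Hence $c=d$. This means that $h=\psi f$ for an
isomorphism~$\psi$, and we take $\Phi_Y:=\iota\psi$. Uniqueness is
clear, and $N_Y\geq N_X/d\geq(q-1)\gamma_Y$.
\end{proof}

\section{A bound for a space of sections}\label{sec:sections}
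\pt\label{pt:filtration}
Let $Y$ be a curve with a $q^2$-Frobenius $\phi'\phi$. Then $\phi\phi'$
is a $q^2$-Frobenius of~$Y'$, with set of fixed points
$S':=\phi(S_Y)$, and the roles of $Y$ and $Y'$ are symmetric. We write
$\Theta$ for tangent sheaves. On $Y'$ we have the line bundles:
$$
M:=\phi'^*\Theta_Y(S'),\qquad
L:=\phi'^*\Theta_Y\otimes\Omega^1_{Y'}(2S'),
$$
of degrees $N_Y-2q\gamma_Y$ and $\delta:=2N_Y-2(q-1)\gamma_Y$. On $Y$
we put:
$$
P:=\phi'_*M,\qquad Q:=P/\Theta_Y.
$$

Write $q=p^r$, and factor $\phi'$ into steps
$Y'=Y_r\to\cdots\to Y_1\to Y_0=Y$ of degree~$p$. Let
$\psi_j\colon Y_j\to Y$ be the composite. For $j<r$ we put
$P_j:=\psi_{j*}\psi_j^*\Theta_Y$ and
$L_j:=\psi_j^*\Theta_Y\otimes\Omega^1_{Y_j}$, and we put $P_r:=P$ and
$L_r:=L$. For $1\leq j\leq r$, the canonical connection on
$\psi_j^*\Theta_Y$ gives an $\cO_Y$-linear map:
\begin{equation}\label{eq:nabla}
\nabla\colon P_j\longrightarrow\psi_{j*}L_j,
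\qquad\text{with kernel $P_{j-1}$.}
\end{equation}
For $j=r$ we use here that the order of a pole of a horizontal section
is divisible by~$p$. In particular, $Q$ is locally free. We note that
$\deg L_j=-2(p^j-1)\gamma_Y<0$ for $0<j<r$.

\pt\label{pt:kappa}
Choose lifts of $Y$ and $Y_1$ to $W_2:=W/p^2W$, and lifts $\psi_{1,i}$
of $\psi_1$ over the members $V_i$ of an affine open cover of~$Y$. As
in~\cite[\S2]{DI}, we get sections:
$$
h_{ij}:=(\psi_{1,i}-\psi_{1,j})/p\quad\text{of $\psi_1^*\Theta_Y$},
\qquad
\zeta_i:=d\psi_{1,i}/p\quad
\text{of $\psi_1^*\Theta_Y\otimes\Omega^1_{Y_1}$},
$$
with $\nabla h_{ij}=\zeta_i-\zeta_j$. In local coordinates with
$y=t^p$, we have $\zeta_i=\partial_y\otimes(t^{p-1}dt+db)$ for some
function~$b$. So $\zeta_i$ is not in the image of~$\nabla$, even at the
generic point, and even after a separable base change.

Let $\kappa$ be the class of $(h_{ij})$ in $\rH^1(Y,Q)$, and let
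$0\to Q\to Q^+\to\cO_Y\to0$ be the corresponding extension. A local
section of $Q^+$ is a function $a$ together with sections $s_i$ of $Q$
such that $s_i-s_j=ah_{ij}$. For $1\leq j\leq r$, let $Q_j^+$ be the
subsheaf on which the $s_i$ lie in $P_j/\Theta_Y$. The map
$(a,s_i)\mapsto\nabla s_i-a\zeta_i$ embeds $Q_1^+$
in~$\psi_{1*}L_1$. For $j>1$, (\ref{eq:nabla}) embeds
$Q_j^+/Q_{j-1}^+$ in~$\psi_{j*}L_j$.

Now let $c\colon C\to Y$ be a separable morphism of curves. Each
$C\times_YY_j$ is irreducible, generically reduced and flat over~$C$,
hence integral. By flat base change, $\rH^0(C,c^*\psi_{j*}L_j)$ is the
space of sections of the pullback of $L_j$ to $C\times_YY_j$. It is
zero for $0<j<r$. As $c^*$ is exact, we have proved the following.

\begin{prop}\label{prop:inj}
Let $c\colon C\to Y$ be separable. Then $\rH^0(C,c^*Q^+)$ embeds in
the space of sections of the pullback of $L$ to $C\times_YY'$. Its
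dimension is $h^0(c^*Q)+1$ if $c^*\kappa=0$, and $h^0(c^*Q)$
otherwise.
\end{prop}

\begin{prop}\label{prop:dim}
Suppose that $Y$ is large and has many points. Let $c\colon C\to Y$ be
a separable morphism of curves over~$\FF_{q^2}$, of degree~$e$, such
that $N_C\geq eN_Y/2$. Then $h^0(C,c^*Q^+)\leq1$.
\end{prop}
\begin{proof}
Proposition~\ref{prop:DV}, for the identity of~$Y$, gives
$\delta\leq2(1-1/\mu)N_Y=6N_Y/(m+1)$. Let $C'$ be the normalisation of
$C\times_YY'$. It is defined over~$\FF_{q^2}$ and purely inseparable
over~$C$, so it has $N_C$ rational points. The pullback of $L$ to $C'$
is defined over~$\FF_{q^2}$ and has degree~$e\delta$. Suppose that it
has two independent sections. We can take them to be rational, and
their quotient is then a non-constant function over $\FF_{q^2}$ of
degree at most~$e\delta$. Hence:
$$
N_C\leq(q^2+1)e\delta\leq\frac{6(q^2+1)}{20q^2+1}\,eN_Y<eN_Y/2,
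$$
a contradiction. Now apply Proposition~\ref{prop:inj}.
\end{proof}

\section{Obstructions, and uniqueness of liftings}\label{sec:obs}
\pt\label{pt:omega}
Let $Y$ be a curve with a $q^2$-Frobenius, and let $\cN$ be the normal
bundle of $T=T_Y$ in $Y\times Y'$. The curves $\Pi$ and $\Pi'$ meet
transversally, at the points $(y,\phi y)$ with $y$ in~$S_Y$. Identifying
$\Pi'$ with~$Y'$, we therefore have $\cN|_{\Pi'}=M$. By symmetry, $\cN$
has degree $N_Y-2q\gamma_Y$ on both components. Differentiating an
equation of $T$ gives maps from $\Theta_Y$ and $\Theta_{Y'}$ to~$\cN$.
On $\Pi'$ the first one is the inclusion of $\Theta_Y$ in~$P$, and the
second one is zero.

Let $\wt A\to A$ be a surjection of artinian local $W$-algebras with
residue field~$k$, whose kernel $J$ has length one. We identify $J$
with $k$ when convenient. Let $(\cY,\cY',\cT_Y)$ be a lifting to~$A$.
Choose lifts $\wt\cY$ and $\wt\cY'$ of the two curves to~$\wt A$. The
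obstruction to lifting $\cT_Y$ to $\wt\cY\times\wt\cY'$ is a class
$\omega$ in $\rH^1(T,\cN)$. Let $\omega_P$ in $\rH^1(Y,P)$ be its
restriction to~$\Pi'$. By what we have just said, the image:
$$
o(\wt A)\in\rH^1(Y,Q)\otimes J
$$
of $\omega_P$ does not depend on $\wt\cY$ and~$\wt\cY'$. It is
functorial in $\wt A\to A$, and vanishes if the lifting extends
to~$\wt A$.

For $W_2\to k$, we can lift $T$ locally as the sum of a lift of $\Pi$
and the graph of a lift of~$\phi'$. We can take the lift of $\phi'$ to
be a lift of $Y'\to Y_1$ followed by~$\psi_{1,i}$. The choice of the
lift of $\Pi$ has no effect on~$\Pi'$, and neither has that of the lift
of $Y'\to Y_1$, because $d\psi_1=0$. Hence:
\begin{equation}\label{eq:W2}
o(W_2)=\pm\kappa\otimes p.
\end{equation}

\pt\label{pt:mor}
Let $f\colon X\to Y$ be a separable morphism of degree $d$ that
commutes with given $q^2$-Frobenius endomorphisms. It induces
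$f'\colon X'\to Y'$, compatible with $\phi$ and~$\phi'$. On
$X\times Y'$ we have:
$$
D:=(f\times1)^*T_Y=\Lambda+\Sigma,
$$
where $\Lambda$ is the graph of~$\phi f$, and $\Sigma=X\times_YY'$.
The scheme $\Sigma$ is integral, but may be singular. The morphism
$1\times f'$ maps $\Pi_X$ isomorphically to~$\Lambda$. It maps $\Pi'_X$
birationally to~$\Sigma$, as both have degree $q$ over~$X$. So $D$ is
also equal to $(1\times f')_*T_X$. Its normal bundle $\cN_D$ is the
pullback of~$\cN$.

Suppose given liftings of $X$ and $Y$ to~$A$. By a \emph{lifting of
$f$} we mean a pair of lifts $\ff\colon\cX\to\cY$ and
$\ff'\colon\cX'\to\cY'$ of $f$ and $f'$ such that:
\begin{equation}\label{eq:compat}
(\ff\times1)^*\cT_Y=(1\times\ff')_*\cT_X,\qquad
(1\times\ff')^*\cT_Y=(\ff\times1)_*\cT_X.
\end{equation}
The morphisms $\ff$ and $\ff'$ are finite and flat, and direct images
of divisors are defined by taking norms of equations. As
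$\rH^0(X,f^*\Theta_Y)=0$, there is at most one~$\ff$, and likewise at
most one~$\ff'$.

Now suppose that we have such a lifting of $f$ over~$A$, and that the
lifting of $X$ has been extended to $(\wt\cX,\wt\cX',\wt\cT_X)$
over~$\wt A$. Choose $\wt\cY$ and $\wt\cY'$ as before. Let $\xi$ in
$\rH^1(X,f^*\Theta_Y)$ and $\xi'$ in $\rH^1(X',f'^*\Theta_{Y'})$ be the
obstructions to extending $\ff$ and~$\ff'$.

\begin{prop}\label{prop:obs}
Suppose that $N_Y<2q\gamma_Y$ and $\gamma_X<2d\gamma_Y$.
\begin{enumerate}
\item[(a)] The image of $\xi$ in $\rH^1(X,f^*P)$ is
$\pm f^*\omega_P$. In particular, $f^*o(\wt A)=0$.
\item[(b)] If $\xi=0$ and $\xi'=0$, then the image of $\omega$ in
$\rH^1(D,\cN_D)$ is zero.
\item[(c)] If $\omega=0$ and $\xi=0$, then $\xi'=0$. The extensions of
$\cT_Y$, $\ff$ and $\ff'$ are then unique, and form a lifting of $f$
over~$\wt A$.
\end{enumerate}
\end{prop}
\begin{proof}
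Let $(V_i)$ be an affine open cover of~$Y$, and put
$V_i':=\phi'^{-1}V_i$. Choose extensions to $\wt A$: $f_i$ of $\ff$
over~$V_i$, $f_i'$ of $\ff'$ over~$V_i'$, and $T_i$ of $\cT_Y$ on
$V_i\times V_i'$. Their differences are cocycles $\xi_{ij}$,
$\xi'_{ij}$ and~$\omega_{ij}$.

We first compare the divisors $D_i:=(1\times f_i')_*\wt\cT_X$ on
$X\times V_i'$. The difference $D_i-D_j$ is a section of~$\cN_D$. As
$D$ is reduced, it suffices to compute it at general points $z$ of~$D$.
Such a point has exactly one inverse image in~$T_X$, and
$1\times f'$ is \'etale there. So $1\times f_i'$ identifies the
completed local rings at these two points, and identifies $\wt\cT_X$
with~$D_i$. Replacing $f_j'$ by $f_i'$ changes this identification by
the vector field~$\xi'_{ij}$, which is in the direction of~$Y'$. That
direction is tangent to~$\Sigma$. Hence:
\begin{equation}\label{eq:push}
(D_i-D_j)|_\Sigma=0,\qquad
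(D_i-D_j)|_\Lambda=\pm\phi^*\xi'_{ij}.
\end{equation}
In the second formula we use that the sections of $\cN_D$ that vanish
on $\Sigma$ are the sections of
$\cO(\Lambda)|_\Lambda=\phi^*f'^*\Theta_{Y'}$.

On $f^{-1}V_i\times V_i'$, the divisors $(f_i\times1)^*T_i$ and $D_i$
agree over~$A$. So they differ by a section $s_i$ of~$\cN_D$. These
open sets cover~$\Sigma$, and the direct image of $\cN_D|_\Sigma$ on
$X$ is~$f^*P$. By~(\ref{eq:push}), the restriction of $s_i-s_j$ to
$\Sigma$ is $f^*\omega_{ij}\pm\xi_{ij}$. This proves~(a).

In case (b), $\ff$ and $\ff'$ extend globally. The pullback of
$\omega$ is then the obstruction to extending the divisor
$(\ff\times1)^*\cT_Y$ to $\wt\cX\times\wt\cY'$. The direct image of
$\wt\cT_X$ is such an extension.

In case (c) we can take $f_i$ and $T_i$ to be global and independent
of~$i$. Then $s_i$ is defined on all of $D\cap(X\times V_i')$.
By~(\ref{eq:push}) the $s_i|_\Sigma$ glue, and they are zero because
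$\cN_D|_\Sigma$ has negative degree. So the $s_i$ are sections of
$\phi^*f'^*\Theta_{Y'}$, and (\ref{eq:push}) shows that
$\phi^*\xi'=0$ in $\rH^1(X,\phi^*f'^*\Theta_{Y'})$. As
in~\ref{pt:filtration}, the sheaf
$\phi_*\phi^*f'^*\Theta_{Y'}/f'^*\Theta_{Y'}$ has a filtration whose
quotients embed in direct images of line bundles of degree
$2\gamma_X-2p^jd\gamma_Y<0$, with $1\leq j\leq r$. So it has no
non-zero global sections, and $\xi'=0$.

Finally, $\rH^0(T,\cN)$ and $\rH^0(D,\cN_D)$ are zero, as these bundles
have negative degree on each component. So the extension of $\cT_Y$ is
unique, and the first equality in~(\ref{eq:compat}) holds
over~$\wt A$. The second follows by symmetry.
\end{proof}

\pt\label{pt:tangent}
Suppose that $N_Y<2q\gamma_Y$. Then $\rH^0(Y,P)=0$, so $\rH^0(Y,Q)$ is
the kernel of $\rH^1(Y,\Theta_Y)\to\rH^1(Y,P)$. The same holds after
pullback by a separable morphism. Let $t_Y$ be the tangent space
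of~$R_Y$, that is, the space of liftings to~$k[\eps]$. An element of
$t_Y$ has a class $\tau$ in $\rH^1(Y,\Theta_Y)$. Apply
Proposition~\ref{prop:obs} to the identity of~$Y$, with the constant
lifting as source and the given one as target. Part~(a) shows that
$\tau$ is in $\rH^0(Y,Q)$. Part~(c) shows that the lifting is constant
if $\tau=0$. So we have an embedding:
\begin{equation}\label{eq:tangent}
t_Y\hookrightarrow\rH^0(Y,Q).
\end{equation}
Let $\fm$ be the maximal ideal of~$R_Y$. If $p$ is in~$\fm^2$, then
$\fm/\fm^2$ is dual to~$t_Y$. If not, its dimension is $\dim t_Y+1$,
and $W_2$ is a quotient of~$R_Y$, so that $\kappa=0$
by~(\ref{eq:W2}). In both cases:
\begin{equation}\label{eq:embdim}
\dim\fm/\fm^2\leq h^0(Y,Q^+).
\end{equation}

\begin{thm}\label{thm:unique}
Let $Y$ be a curve with a $q^2$-Frobenius~$\Phi$.
\begin{enumerate}
\item[(a)] If $R_Y\neq k$, then $Y$ has many points.
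\item[(b)] If $g(Y)>q^{22q^2}$, then the maximal ideal of $R_Y$ is
principal.
\item[(c)] If $g(Y)>q^{22q^2}$ and $\Phi$ is liftable, then $R_Y$ is a
discrete valuation ring, and $Y$ has no other liftable Frobenius of
degree at most~$q^2$.
\end{enumerate}
\end{thm}
\begin{proof}
If $N_Y<(q-1)\gamma_Y$ then $\delta<0$. So $h^0(Q^+)=0$ by
Proposition~\ref{prop:inj}, and $R_Y=k$ by~(\ref{eq:embdim}). This
gives~(a), which is essentially Ihara's lower bound for the number of
rational points. For (b) we may now suppose that $Y$ has many points.
Then $N_Y<2q\gamma_Y$ by Proposition~\ref{prop:DV}, and we apply
(\ref{eq:embdim}) and Proposition~\ref{prop:dim}, with $C=Y$. Part~(c)
follows from (a), (b) and Proposition~\ref{prop:frob}.
\end{proof}

\section{Lifting of morphisms, and of quotients}\label{sec:lift}
\pt\label{pt:setting}
In this section $X$ is a curve with a liftable $q^2$-Frobenius, and
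$f\colon X\to Y$ is a separable $k$-morphism of degree~$d$, with
$g(Y)>q^{22q^2}$. By Theorem~\ref{thm:unique}, $X$ has many points and
$R_X$ is a discrete valuation ring. We let $A_n$ be its quotient of
length~$n$. We give $Y$ the Frobenius of
Proposition~\ref{prop:descent}.

By Proposition~\ref{prop:DV}, the hypotheses of
Proposition~\ref{prop:obs} hold, and we have
$dN_Y/2\leq N_X<2qd\gamma_Y$. So Proposition~\ref{prop:dim} gives:
\begin{equation}\label{eq:dimf}
h^0(X,f^*Q^+)\leq1.
\end{equation}

\begin{prop}\label{prop:surj}
The map $t_X\to\rH^1(X,\Theta_X)\to\rH^1(X,f^*\Theta_Y)$ is injective,
with image in $\rH^0(X,f^*Q)$. If $\rho\colon R_Y\to R_X$ is a morphism
of local $W$-algebras over which $f$ lifts, then $\rho$ is an
isomorphism.
\end{prop}
\begin{proof}
We view $\Theta_X$ as a subsheaf of~$f^*\Theta_Y$. Suppose that $\tau$
in $t_X$ has image zero. Then $\tau$ is the class of a cocycle
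$(b_i-b_j)$, with the $b_i$ local sections of~$f^*\Theta_Y$. By
(\ref{eq:tangent}) for~$X$, we also have $\phi'^*(b_i-b_j)=s_i-s_j$,
with the $s_i$ local sections of $\phi'^*\Theta_X(\phi S_X)$. The
$\phi'^*b_i-s_i$ glue to a section of
$\phi'^*f^*\Theta_Y(\phi S_X)$. This bundle has degree
$N_X-2qd\gamma_Y<0$, so $\phi'^*b_i=s_i$. As a rational section of
$\phi'^*\Theta_X$, the left hand side has poles of order divisible
by~$q$, and the right hand side has at most simple poles. Hence the
$b_i$ are sections of~$\Theta_X$, and $\tau=0$.

The image of an element of $t_X$ is, up to sign, the obstruction $\xi$
to lifting $f$ to a morphism into the constant lifting of~$Y$. It lies
in $\rH^0(X,f^*Q)$ by Proposition~\ref{prop:obs}(a). It also follows
that $\rho$ is injective on tangent spaces, hence surjective. As $R_Y$
has a principal maximal ideal and $R_X$ has dimension one, $\rho$ is an
isomorphism.
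\end{proof}

\begin{thm}\label{thm:mor}
Let $X$ and $Y$ be curves with liftable Frobenius endomorphisms of
degrees at most~$q^2$, and let $f\colon X\to Y$ be a separable
$k$-morphism. Suppose that $g(Y)>q^{22q^2}$. Then the two Frobenius
endomorphisms have the same degree, and $f$ commutes with them. There
is a unique morphism of local $W$-algebras $R_Y\to R_X$ over which $f$
lifts, and it is an isomorphism.
\end{thm}
\begin{proof}
The first statement follows from Theorem~\ref{thm:unique}(a) and
Propositions \ref{prop:descent} and~\ref{prop:frob}. So we may suppose
that we are in the situation of~\ref{pt:setting}, with $R_Y$ a discrete
valuation ring. Let $\rho_n\colon R_Y\to A_n$ be a morphism over which
$f$ lifts. We show that it has a unique extension $R_Y\to A_{n+1}$ with
the same property. Together with Proposition~\ref{prop:surj} and
Grothendieck's existence theorem, this proves the theorem.

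Suppose first that $R_Y=W$. Then $\rho_n$ has a unique extension, which
gives a lifting of $Y$ to~$A_{n+1}$, with $\omega=0$. We have
$\kappa=0$ by~(\ref{eq:W2}), hence $\rH^0(X,f^*Q)=0$
by~(\ref{eq:dimf}). So $\xi=0$ by Proposition~\ref{prop:obs}(a), and
$f$ lifts by part~(c).

Suppose now that $R_Y\neq W$. Then $t_Y\neq0$. So (\ref{eq:tangent})
and~(\ref{eq:dimf}) show that:
\begin{equation}\label{eq:ramified}
t_Y=\rH^0(Y,Q)=\rH^0(X,f^*Q),\qquad f^*\kappa\neq0.
\end{equation}
We can write $R_Y=W[[t]]/(b)$, with $b$ in $p+t^2W[[t]]$. Put
$\fn:=(p,t)$, and consider the surjection:
$$
W[[t]]/(\fn b+\fn^{n+1})\longrightarrow W[[t]]/((b)+\fn^{n+1}).
$$
Its kernel has length one and is generated by~$b$. Sending $t$ to $0$
maps this surjection to $W_2\to k$, and $b$ to~$p$. So its class $o$ is
$\pm\kappa\otimes b$. Let $x$ in $A_{n+1}$ be a lift of~$\rho_n(t)$.
Sending $t$ to $x$ maps the surjection to $A_{n+1}\to A_n$. Hence
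$o(A_{n+1})=\pm\kappa\otimes b(x)$. Now $f^*o(A_{n+1})=0$ by
Proposition~\ref{prop:obs}(a), and $f^*\kappa\neq0$. So $b(x)=0$, and
$\rho_n$ extends.

The extensions of $\rho_n$ form a torsor under~$t_Y$. For each of them
$\omega=0$, so that $\xi$ lies in $\rH^0(X,f^*Q)$. Changing the
extension by $\tau$ changes $\xi$ by~$\pm f^*\tau$.
By~(\ref{eq:ramified}), exactly one extension has $\xi=0$, and $f$
lifts over it by Proposition~\ref{prop:obs}(c).
\end{proof}

\pt\label{pt:good}
We return to the situation of~\ref{pt:setting}, and no longer assume
that the Frobenius of $Y$ is liftable. Put $E:=f_*\cO_X/\cO_Y$, a
locally free sheaf, and $Z:=X\times_YX$. By faithfully flat descent,
$b\mapsto b\otimes1-1\otimes b$ embeds $E$ in the direct image
of~$\cO_Z$, and this remains an embedding after tensoring with any
quasi-coherent $\cO_Y$-module. We want to apply
Proposition~\ref{prop:dim} to the components of~$Z$, so we count their
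rational points.

Let $S^\circ$ be the set of points of $S_X$ at which $f$ is \'etale.
The ramification divisor of $f$ has degree
$2\gamma_X-2d\gamma_Y\leq2(\mu-1)d\gamma_Y$. Hence:
$$
\#S^\circ\geq(3-2\mu)(q-1)d\gamma_Y\geq(3/\mu-2)dN_Y\geq\tfrac89dN_Y.
$$
By the Cauchy--Schwarz inequality, $S^\circ\times_YS^\circ$ has at
least $\frac{64}{81}d^2N_Y$ elements. These are smooth rational points
of~$Z$. An irreducible component of $Z$ of degree $e$ over $Y$ contains
at most $eN_Y$ of them; call it \emph{good} if it contains at least
$eN_Y/2$. If the other components have total degree~$\beta d^2$, then
$\frac{64}{81}\leq1-\beta/2$, and so $\beta<1/2$. So the good
components have total degree greater than~$d^2/2$.

A good component contains a smooth rational point of~$Z$, hence is
defined over~$\FF_{q^2}$. Proposition~\ref{prop:dim} applies to its
normalisation.

\begin{prop}\label{prop:QE}
Suppose that one of the following conditions holds:
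\begin{enumerate}
\item[(i)] $R_X=W$;
\item[(ii)] $R_X\neq W$, and $k(Y)$ is the only intermediate field of
$k(X)/k(Y)$ whose Galois closure over $k(Y)$ has solvable group.
\end{enumerate}
Then $\rH^0(Y,Q\otimes E)=0$.
\end{prop}
\begin{proof}
Let $c\colon C\to Y$ be the normalisation of a good component. In
case~(i), Proposition~\ref{prop:obs}(a) for $W_2\to k$ gives
$f^*\kappa=0$. So $c^*\kappa=0$, and $\rH^0(C,c^*Q)=0$. In this case we
put $\tau:=0$. In case~(ii) we have $t_X\neq0$, and
Proposition~\ref{prop:surj} gives a non-zero $\tau$ in
$\rH^0(X,f^*Q)$. In both cases, $\rH^0(C,c^*Q)$ is spanned by the
pullback of $\tau$ under either projection to~$X$.

Let $K^s$ be a separable closure of $K:=k(Y)$, with Galois group~$G$.
Then $G$ acts transitively on the set of the $d$ embeddings
$x\colon k(X)\to K^s$ over~$K$. Let $\alpha$ be in
$\rH^0(Y,Q\otimes E)$, and lift its generic value to
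$Q_K\otimes_Kk(X)$. We get $G$-equivariant functions
$x\mapsto\alpha(x)$ and $x\mapsto\tau(x)$, with values in
$Q_K\otimes_KK^s$. Define:
$$
x_1\sim x_2\quad\Longleftrightarrow\quad
k\tau(x_1)=k\tau(x_2)\ \text{ and }\
\alpha(x_1)-\alpha(x_2)\in k\tau(x_1).
$$
This is a $G$-invariant equivalence relation, so its classes all have
the same size. The function $\alpha(x_1)-\alpha(x_2)$ is the generic
value of a regular section of the pullback of $Q$ to~$Z$. Hence
$x_1\sim x_2$ whenever $(x_1,x_2)$ lies on a good component. That is
the case for more than half of all pairs, so there is only one class.

It follows that $G$ preserves the affine $k$-space
$\alpha(x)+k\tau(x)$. In case~(i) this space is a point. In case~(ii)
it is a line, on which $G$ acts through a solvable group. The
stabiliser of $\alpha(x)$ contains that of~$x$, so by hypothesis it is
all of~$G$. In both cases $\alpha(x)$ lies in~$Q_K$, which means that
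$\alpha$ is generically zero. As $Q\otimes E$ is locally free,
$\alpha=0$.
\end{proof}

\begin{thm}\label{thm:quot}
Let $X$ be a curve with a liftable $q^2$-Frobenius, and let
$f\colon X\to Y$ be a separable $k$-morphism to a curve of genus
greater than~$q^{22q^2}$. Then $Y$ has a unique $q^2$-Frobenius that
commutes with~$f$. Moreover:
\begin{enumerate}
\item[(a)] If $R_X=W$, then $R_Y=W$, and $f$ lifts to~$W$.
\item[(b)] In general, $f$ factors as $X\to Y^+\to Y$, where $Y^+\to Y$
has solvable monodromy group, and $X\to Y^+$ lifts over an isomorphism
from $R_{Y^+}$ to~$R_X$.
\end{enumerate}
\end{thm}
\begin{proof}
The first statement is Proposition~\ref{prop:descent}. If $R_X\neq W$,
we replace $Y$ by the largest intermediate curve $Y^+$ with solvable
monodromy over~$Y$. In all cases Proposition~\ref{prop:QE} then applies
to~$f$, and by symmetry to~$f'$. Suppose that $Y$ and $f$ have been
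lifted to~$A_n$. We extend these liftings to~$A_{n+1}$.

Choose any $\wt\cY$ and~$\wt\cY'$. Consider the commutative diagram
with exact rows:
$$
\begin{array}{ccccc}
\rH^1(Y,\Theta_Y)&\longrightarrow&\rH^1(X,f^*\Theta_Y)&\longrightarrow&
\rH^1(Y,\Theta_Y\otimes E)\\
\downarrow&&\downarrow&&\downarrow\\
\rH^1(Y,P)&\longrightarrow&\rH^1(X,f^*P)&\longrightarrow&
\rH^1(Y,P\otimes E).
\end{array}
$$
By Proposition~\ref{prop:obs}(a), the image of $\xi$ in the lower right
corner is zero. The right vertical arrow is injective, by
Proposition~\ref{prop:QE}. So $\xi$ comes from $\rH^1(Y,\Theta_Y)$, and
we can change $\wt\cY$ so that $\xi=0$. In the same way we can change
$\wt\cY'$ so that $\xi'=0$.

By Proposition~\ref{prop:obs}(b), $\omega$ is now in the kernel of
$\rH^1(T_Y,\cN)\to\rH^1(D,\cN_D)$. As $D=X\times_YT_Y$, this kernel is
a quotient of $\rH^0(T_Y,\cN\otimes_{\cO_Y}E)$. That space embeds in
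the space of sections of the pullback of $\cN$ to $Z\times_YT_Y$. This
scheme is finite, flat and generically \'etale over~$T_Y$, hence
reduced, and $\cN$ has negative degree on each of its components. So
$\omega=0$, and Proposition~\ref{prop:obs}(c) gives the required
extension.

In the limit we get a morphism $R_Y\to R_X$ over which $f$ lifts. It is
an isomorphism by Proposition~\ref{prop:surj}.
\end{proof}

\section{Application to Shimura curves}\label{sec:shimura}
\pt\label{pt:shimura}
Let $F$ be a totally real field, $B$ a quaternion algebra over $F$ that
is split at exactly one real place, and $\fp$ a prime of $F$ of
norm~$q$ at which $B$ is split. Let $O$ be the ring of integers of the
completed maximal unramified extension of~$F_\fp$, with residue
field~$k$ and uniformiser~$\pi$. We have $O=W$ exactly when $\fp$ is
unramified over~$\QQ$. We fix a level that is maximal at $\fp$ and
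sufficiently small away from~$\fp$. If $B=\mathrm{M}_2(\QQ)$, we add
the cusps. We use the following standard facts (see \cite{Mor},
\cite{Ca} and~\cite{Ja}; see \cite{DR} and \cite{Bu} for $F=\QQ$, and
\cite{Ih79} for the formulation as a congruence relation).

The Shimura curve has a smooth proper model over~$O$. Let $\cX$ be one
of its connected components, of genus at least two; we call its special
fibre $X$ a \emph{Shimura curve modulo~$\fp$}. Adding a
$\Gamma_0(\fp)$-structure gives a connected regular scheme~$\cX_0$. It
has finite flat degeneracy maps, of degree $q+1$, to $\cX$ and to a
component~$\cX'$. The special fibre of $\cX_0$ consists of two smooth
curves that cross transversally. On the first of them the map to $X$ is
an isomorphism, and the map to $X'$ is purely inseparable of
degree~$q$. On the second the roles of $X$ and $X'$ are exchanged.

Embed $O$ in~$\CC$, compatibly with the split real place. Away from the
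cusps, the three curves become $\Gamma\backslash\HH$,
$\Gamma'\backslash\HH$ and $(\Gamma\cap\Gamma')\backslash\HH$, with
$\Gamma$ and $\Gamma'$ torsion free lattices in $\mathrm{PSL}_2(\RR)$.
The group that they generate acts with unbounded orbits on the tree of
$\mathrm{PGL}_2(F_\fp)$. So it contains $\Gamma$ with infinite index,
and is dense in $\mathrm{PSL}_2(\RR)$. Hence we have the following
property, which does not depend on the embedding in~$\CC$.
\begin{quote}
$(*)$ Let finite sets of non-cuspidal geometric points be given on the
generic fibres of $\cX$ and~$\cX'$. If the Hecke correspondence maps
the first into the second, and its transpose maps the second into the
first, then both are empty.
\end{quote}

The image $\cT$ of $\cX_0$ in $\cX\times\cX'$ gives a lifting of~$X$,
for a certain $q^2$-Frobenius. So we have a morphism $R_X\to O$, and we
claim that it is surjective. Near a crossing point, $\cX_0\to\cT$ is an
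isomorphism on special fibres, hence an isomorphism. So $\cT$ is
regular at a double point of~$T$. If $R_X\to O$ were not surjective,
its image in $O/\pi^2$ would be~$k$. The lifting would then be constant
modulo~$\pi^2$, and $\cT$ would be singular at all double points
of~$T$. This proves the claim. So the Frobenius of $X$ is liftable, and
by Theorem~\ref{thm:unique}:
\begin{equation}\label{eq:RO}
R_X=O\qquad\text{if $g(X)>q^{22q^2}$.}
\end{equation}

\begin{thm}\label{thm:shquot}
Let $X$ be a Shimura curve modulo~$\fp$, with $\fp$ of norm $q$ and
unramified over~$\QQ$. Let $f\colon X\to Y$ be a separable $k$-morphism
to any curve of genus greater than~$q^{22q^2}$. Then $f$ is the
reduction of a morphism $\ff\colon\cX\to\cY$ of smooth proper curves
over~$W$. Over~$\CC$, the morphism $\ff$ is the compactification of the
natural map $\Gamma\backslash\HH\to\Gamma^+\backslash\HH$, for a
Fuchsian group $\Gamma^+$ that contains $\Gamma$ with index~$\deg f$.
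\end{thm}
\begin{proof}
By (\ref{eq:RO}) and Theorem~\ref{thm:quot}(a), $f$ has a lifting
$(\ff,\ff')$ over~$W$. We now work over~$\CC$. For a point $x$
of~$\cX$, let $\cT(x)$ be the corresponding divisor on~$\cX'$. Near a
non-cuspidal point, $\cT$ is the sum of the graphs of $q+1$ local
isomorphisms, which we call its branches. If $x$ is a cusp, then
$\cT(x)$ consists of cusps. By~(\ref{eq:compat}):
\begin{equation}\label{eq:fibres}
\ff(x_1)=\ff(x_2)\quad\Longrightarrow\quad
\ff'_*\cT(x_1)=\ff'_*\cT(x_2).
\end{equation}

Call a non-cuspidal point $x_1$ \emph{bad} if its fibre under $\ff$
contains a point $x_2$ that is a cusp, or at which the ramification
index differs from that at~$x_1$. Define bad points of $\cX'$ in the
same way. There are only finitely many bad points.

Let $x_1$ be bad, and let $t_1$ be a branch of $\cT$ at~$x_1$. If $x_2$
is a cusp, then $t_1(x_1)$ is bad by~(\ref{eq:fibres}). Otherwise,
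choose non-constant holomorphic germs $a_i$ with $a_i(0)=x_i$ and
$\ff a_1=\ff a_2$. They have different multiplicities at~$0$. By
(\ref{eq:fibres}) and the identity theorem, there is a branch $t_2$ at
$x_2$ with $\ff't_1a_1=\ff't_2a_2$. So $\ff'$ has different
ramification indices at $t_1(x_1)$ and $t_2(x_2)$, and again $t_1(x_1)$
is bad. The same argument applies to the transpose of~$\cT$. By~$(*)$,
there are no bad points.

Let $Y^\circ$ be the image of $\Gamma\backslash\HH$. We have shown that
$\Gamma\backslash\HH\to Y^\circ$ is finite, with ramification index
constant on each fibre. Use these indices to make $Y^\circ$ an
orbifold. Then $\HH\to Y^\circ$ is its universal covering, and we take
for $\Gamma^+$ the group of covering transformations.
\end{proof}
Any level that is maximal at $\fp$ contains a sufficiently small one.
Any non-constant morphism is a separable one followed by a power of
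Frobenius. So the theorem describes all curves of genus greater than
$q^{22q^2}$ that are dominated by the tower of Shimura curves
modulo~$\fp$.

\begin{thm}\label{thm:shmor}
For $i=1,2$, let $X_i$ be a Shimura curve modulo~$\fp_i$, attached to
$F_i$ and~$B_i$, with $\fp_i$ a prime above $p$ of norm at most~$q$.
Let $f\colon X_1\to X_2$ be a separable $k$-morphism, and suppose that
$g(X_2)>q^{22q^2}$. Then there is a $W$-isomorphism $O_2\to O_1$ over
which $f$ lifts to $\ff\colon\cX_1\to\cX_2$. On the generic fibre, the
inverse image of the set of cusps is the set of cusps, and $\ff$ is
\'etale elsewhere. The isomorphism identifies $F_2$ with $F_1$ and
$\fp_2$ with~$\fp_1$, and the algebras $B_1$ and $B_2$ are ramified at
the same finite primes.
\end{thm}
\begin{proof}
The first statement follows from (\ref{eq:RO}) and
Theorem~\ref{thm:mor}. By~(\ref{eq:compat}) we have
$\cT_2(\ff x)=\ff'_*\cT_1(x)$, and similarly for the transposes. We
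apply $(*)$ three times, each time to a set and its analogue
for~$\ff'$. The non-cuspidal points of $\cX_1$ that map to cusps form a
finite stable set, so there are none. The same holds for the
non-cuspidal points of $\cX_2$ that are images of cusps. Finally, for
each branch $t_1$ of $\cT_1$ there is a branch $t_2$ of $\cT_2$ with
$\ff't_1=t_2\ff$. So the non-cuspidal ramification points form a finite
stable set, which is empty.

Identify $O_1$ and~$O_2$, and choose an embedding $\sigma$ of this ring
in~$\CC$. By \cite{DN} (see also~\cite{MS}), the curve
$\cX_i\otimes_\sigma\CC$ is a Shimura curve for the quaternion algebra
over $F_i$ that is split at the real place $\sigma|_{F_i}$, ramified at
the other real places, and has the same finite ramification as~$B_i$.
By what we have just proved, the two Fuchsian groups are commensurable,
up to conjugation. The commensurability class of an arithmetic Fuchsian
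group determines its field, as a subfield of~$\RR$, and its quaternion
algebra (\cite[Ch.~8]{MR}). So $\sigma(F_1)=\sigma(F_2)$, and the
finite ramification is the same. The prime $\fp_i$ is the one defined
by the valuation of~$O_i$.
\end{proof}

\section{Some remarks on the bound for the genus}
\begin{rem}\label{rem:bound}
Theorem~\ref{thm:unique}(b) needs a lower bound for the genus that
grows with~$q$. Indeed, $t_Y$ contains $\rH^0(T,\cN)$, whose dimension
is at least $\chi(T,\cN)=N_Y-(4q+2)\gamma_Y$. By Weil's bound this is at
least two if $q\geq6g(Y)$. Theorem~\ref{thm:shmor} also fails in small
genus. The modular curve $X(11)$ has genus~$26$, and in characteristic
three the Mathieu group $M_{11}$ acts faithfully on it (\cite{Ad},
\cite{Ra}). This action does not lift, as its order exceeds Hurwitz's
bound.
\end{rem}

\pt
We needed $m$ to grow with $q$ only in Proposition~\ref{prop:dim}. When
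$q=p\geq5$ and the base ring is~$W$, a Wronskian can take the place of
the rational points. This gives a bound that is polynomial in~$p$.

\begin{prop}\label{prop:poly}
Let $p\geq5$, and let $X$ be a curve with a $p^2$-Frobenius and a
lifting to~$W$. Let $f\colon X\to Y$ be a separable $k$-morphism with
$g(Y)>p^{83}$. Then $Y$ has a $p^2$-Frobenius that commutes with~$f$,
we have $R_X=R_Y=W$, and $f$ lifts to~$W$. In particular, for $F=\QQ$
and $p\geq5$, Theorems \ref{thm:shquot} and~\ref{thm:shmor} hold with
the bound~$p^{83}$.
\end{prop}
\begin{proof}
Take $m=80$ in~\ref{pt:conv}. Then $X$ and $Y$ are large, and the
results of Section~\ref{sec:points} apply. We claim that
$\rH^0(C,c^*Q)=0$ for every separable $c\colon C\to Y$ with
$c^*\kappa=0$.

Put $\Sigma_C:=C\times_YY'$. An element of $\rH^0(C,c^*Q)$, and an
element of $\rH^0(C,c^*Q^+)$ with $a=1$, give sections $\sigma_0$ and
$\sigma_1$ of the pullback of $L$ to~$\Sigma_C$, as
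in~\ref{pt:kappa}. The derivation $d$ of $Y'$ is $\cO_Y$-linear, so it
extends to~$\Sigma_C$. Hence the Wronskian
$\sigma_0\,d\sigma_1-\sigma_1\,d\sigma_0$ is a section of the pullback
of $L^{\otimes2}\otimes\Omega^1_{Y'}$.

Let $t$ be a local parameter at a point of~$S'$, and trivialise $L$
there by $\partial_y\otimes t^{-2}dt$. Each $\sigma_i$ is locally the
sum of $\partial_y\otimes d(b/t)$ and a regular term, with $b$ regular
on~$\Sigma_C$. So its coefficient is congruent to $t\,db/dt-b$
modulo~$t^2$, and the derivative of this coefficient is divisible
by~$t$. The Wronskian is therefore a section of the pullback of
$L^{\otimes2}\otimes\Omega^1_{Y'}(-S')$. This bundle has degree:
$$
3N_Y-(4p-6)\gamma_Y\leq
\left(\tfrac{81}{26}(p-1)-(4p-6)\right)\gamma_Y<0.
$$
So the Wronskian is zero, and $\sigma_0=h^p\sigma_1$ for a rational
function~$h$. At the generic point $\sigma_0$ is in the image
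of~$\nabla$, and $\sigma_1$ is not. Hence $h=0$, which proves the
claim.

The claim is all that was used of Proposition~\ref{prop:dim} in
case~(i) of Proposition~\ref{prop:QE}. So the induction in the proof of
Theorem~\ref{thm:quot} lifts $Y$ and $f$ to~$W$. Then $\kappa=0$, and
the claim for $C=Y$ gives $t_Y=0$, so that $R_Y=W$. In the same way
$R_X=W$. With Proposition~\ref{prop:frob}, the proofs in
Section~\ref{sec:shimura} now apply unchanged.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ad} A.~Adler. {\sl The Mathieu group $M_{11}$ and the modular
curve $X(11)$.} Proc. London Math. Soc. 74 (1997).

\bibitem{BGGP} M.~Baker, E.~Gonz\'alez-Jim\'enez, J.~Gonz\'alez and
B.~Poonen. {\sl Finiteness results for modular curves of genus at
least~2.} Amer. J. Math. 127 (2005).

\bibitem{BCG} P.~Bending, A.~Camina and R.~Guralnick. {\sl
Automorphisms of the modular curve.} In: Progress in Galois theory,
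Springer, 2005.

\bibitem{Bu} K.~Buzzard. {\sl Integral models of certain Shimura
curves.} Duke Math. J. 87 (1997).

\bibitem{Ca} H.~Carayol. {\sl Sur la mauvaise r\'eduction des courbes
de Shimura.} Compositio Math. 59 (1986).

\bibitem{DI} P.~Deligne and L.~Illusie. {\sl Rel\`evements modulo $p^2$
et d\'ecomposition du complexe de de Rham.} Invent. Math. 89 (1987).

\bibitem{DR} P.~Deligne and M.~Rapoport. {\sl Les sch\'emas de modules
de courbes elliptiques.} In: Lecture Notes in Math. 349, Springer,
1973.

\bibitem{DN} K.~Doi and H.~Naganuma. {\sl On the algebraic curves
uniformized by arithmetical automorphic functions.} Ann. of Math. 86
(1967).

\bibitem{DV} V.~Drinfeld and S.~Vl\u{a}du\c{t}. {\sl Number of points
of an algebraic curve.} Funct. Anal. Appl. 17 (1983).

\bibitem{HP} E.~Hallouin and M.~Perret. {\sl A unified viewpoint for
upper bounds for the number of points of curves over finite fields via
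Euclidean geometry and semi-definite symmetric Toeplitz matrices.}
Trans. Amer. Math. Soc. 372 (2019).

\bibitem{Ih74} Y.~Ihara. {\sl On the differentials associated to
congruence relations and the Schwarzian equations defining
uniformizations.} J. Fac. Sci. Univ. Tokyo 21 (1974).

\bibitem{Ih79} Y.~Ihara. {\sl Congruence relations and Shimura curves.}
In: Proc. Sympos. Pure Math. 33, part~2, Amer. Math. Soc., 1979.

\bibitem{Ih82} Y.~Ihara. {\sl Lifting curves over finite fields
together with the characteristic correspondence $\Pi+\Pi'$.} J. Algebra
75 (1982).

\bibitem{Ih99} Y.~Ihara. {\sl Shimura curves over finite fields and
their rational points.} RIMS K\^oky\^uroku 1026; also in Contemp. Math.
245, Amer. Math. Soc., 1999.

\bibitem{Ih19} Y.~Ihara. {\sl On $(\infty\times p)$-adic uniformization
of curves mod $p$ with assigned many rational points.} RIMS
K\^oky\^uroku 2120.

\bibitem{Ja} F.~Jarvis. {\sl Mazur's principle for totally real fields
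of odd degree.} Compositio Math. 116 (1999).

\bibitem{KY} A.~Kontogeorgis and Y.~Yang. {\sl Automorphisms of
hyperelliptic modular curves $X_0(N)$ in positive characteristic.}
arXiv:0811.0876.

\bibitem{Kr} R.~Krishnamoorthy. {\sl Correspondences without a core.}
Algebra Number Theory 12 (2018); arXiv:1704.00335.

\bibitem{MR} C.~Maclachlan and A.~Reid. {\sl The arithmetic of
hyperbolic 3-manifolds.} Graduate Texts in Math. 219, Springer, 2003.

\bibitem{MS} J.~Milne and J.~Suh. {\sl Nonhomeomorphic conjugates of
connected Shimura varieties.} Amer. J. Math. 132 (2010).

\bibitem{Mo} S.~Mochizuki. {\sl A theory of ordinary $p$-adic curves.}
Publ. Res. Inst. Math. Sci. 32 (1996).

\bibitem{Mor} Y.~Morita. {\sl Reduction modulo $\mathfrak{P}$ of
Shimura curves.} Hokkaido Math. J. 10 (1981).

\bibitem{Mu} D.~Mumford. {\sl Abelian varieties.} Oxford University
Press, 1970.

\bibitem{Ogg} A.~Ogg. {\sl Hyperelliptic modular curves.} Bull. Soc.
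Math. France 102 (1974).

\bibitem{Ra} C.~S.~Rajan. {\sl Automorphisms of $X(11)$ over
characteristic~3, and the Mathieu group $M_{11}$.} J. Ramanujan Math.
Soc. 13 (1998).

\bibitem{Ta} H.~Tango. {\sl On the behavior of extensions of vector
bundles under the Frobenius map.} Nagoya Math. J. 48 (1972).

\bibitem{Xia} J.~Xia. {\sl On the deformation of a Barsotti--Tate
group: the case of a curve.} Preprint, 2013.
\end{thebibliography}
\end{document}
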